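# A Gap-Free $\ell_\infty$ Bound and Its Application to Covariance Estimation without Pervasive Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an approximate factor model, the covariance matrix of $d$ variables is a rank-$r$ matrix plus an idiosyncratic covariance matrix. Standard estimators of the second component first recover the factors by PCA, so their theory requires strong factors. We show that no such requirement is needed. For incoherent loadings and $n$ independent observations with four moments, we give a polynomial-time estimator with entrywise error $\sqrt{\log d/n}+r/\sqrt{nd}$, up to logarithmic factors, and we prove a matching minimax lower bound. The factors may be pervasive, weak or undetectable. No eigengap is assumed, the ratio $d/n$ is arbitrary, and $r$ may grow almost linearly. The two bounds locate a threshold at $r\approx\sqrt d$. Below it, each entry can be estimated as accurately as if the idiosyncratic components were observed. Above it, root-$n$ estimation is impossible. The main tool is a deterministic $\ell_\infty$ bound for regression residuals.

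**Keywords:** Approximate factor model, Weak factors, Incoherence, Heavy tails, Minimax rate.

## 1 Introduction

Large panels in finance, economics and genomics are commonly described by the approximate factor model
$$y_t=Bf_t+u_t\in\mathbb R^d,\qquad t=1,\dots,n.$$
We take the observations to be i.i.d. and centered, with $\mathrm{Cov}(f_t)=I_r$ and $f_t$ uncorrelated with $u_t$. Then
$$\Sigma=\mathrm{Cov}(y_t)=L+S,\qquad L=BB^T,\quad S=\mathrm{Cov}(u_t).$$
The matrix $S$ describes the dependence that remains after the common factors are removed. It is the input to weighted PCA, factor-adjusted testing and network estimation.

Fan, Wang and Zhong (2016) proved that the eigenvectors of an incoherent low-rank matrix are stable in the $\ell_\infty$ norm. They used this to extend the POET estimator of Fan, Liao and Mincheva (2013) to heavy-tailed data. Their guarantee for $S$ is driven by the entrywise rate
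$$\sqrt{\log d/n}+1/\sqrt d.\tag{1.1}$$
It assumes that $r$ is bounded and that the factors are *pervasive*: the nonzero eigenvalues of $L$ are of order $d$ and are separated. The second term of (1.1) is usually read as the price of not observing the factors.

This paper determines that price when nothing is assumed about how weak the factors are. Our conditions are as follows.

- **(A1)** The range of $L$ lies in the range of a rank-$r$ orthogonal projection $P$ with $\max_iP_{ii}\le\rho:=\mu r/d\le1$.
- **(A2)** $\|S\|_\infty\le1$, where $\|\cdot\|_\infty$ is the largest absolute row sum.
- **(A3)** $\mathbb E(a^Ty_t)^4\le\kappa\,(a^T\Sigma a)^2$ for all $a\in\mathbb R^d$.
- **(A4)** $\|L\|\le d^2$.

The constant 1 in (A2) fixes the scale, and any fixed power of $d$ would do in (A4). Put $\ell=\log(nd)$. Our main results, stated in full in Section 3, contain the following theorem.

**Theorem 1.1.** *Assume (A1)–(A4), and let $S$ have at most $m$ nonzero entries per row. If $n\ge C\mu r\ell^8$ and $d\ge Cm\mu r\ell$, then a polynomial-time estimator $T$ satisfies*
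$$\|T-S\|_{\max}\le C\Big(\sqrt{\frac{\ell}{n}}+\frac{\mu r\,\ell^4}{\sqrt{nd}}\Big)\tag{1.2}$$
*with probability at least $1-1/(nd)$. Conversely, if $r\le c\min(n,d)$ and $\log d\le n$, then every estimator has error at least*
$$c\Big(\sqrt{\frac{\log d}{n}}+\frac{r}{\sqrt{nd}\,\log^2(2r)}\Big)$$
*with probability at least $1/4$ in some model with $\mu=4$, $\kappa=3$ and $m=1$.*

For bounded $r$ and $\mu$, the bound (1.2) removes both pervasiveness and the term $1/\sqrt d$ of (1.1). For growing $r$, the second term has a simple interpretation. An eigenvalue of $L$ well below $\sqrt{d/n}$ cannot be detected, and $r$ such eigenvalues add about $(r/d)\sqrt{d/n}$ to each variance. Theorem 1.1 says that the factors do no other damage.

Recovering eigenvectors cannot explain this result. When $d\gg n$, an eigenvalue between $\sqrt{d/n}$ and $d/n$ is detectable, but its sample eigenvector is inconsistent (Johnstone and Lu, 2009; Wang and Fan, 2017). We remove such factors without estimating their eigenvectors. Each variable is regressed on suitable linear combinations of all the variables, and we analyze the residuals.

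The condition $d\gtrsim mr$ cannot be dropped. Let $r$ divide $d$, and let $P$ average the coordinates within $r$ blocks of size $d/r$. The pairs $(L,S)=(P/2,\,I/2)$ and $(0,\,(I+P)/2)$ give the same Gaussian law. Both satisfy (A1)–(A4) with $\mu=1$ and $m=d/r$, and their sparse parts differ by $r/(2d)$.

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_{\max}$ is the largest absolute entry, and $\preceq$ is the positive semidefinite order. The constants $C,c$, and those hidden in $\lesssim$, depend only on $\kappa$.

## 2 The $\ell_\infty$ perturbation result

### 2.1 Regression residuals

Let $L\succeq0$ satisfy (A1), let $\eta>0$, and consider
$$A=L+E,\qquad E=E^T\succeq\tfrac{\eta}{2}I,\qquad\|E\|_\infty\le\tfrac{3\eta}2.\tag{2.1}$$
For a matrix $H\succeq0$, which we call a *sketch*, put $W=H^{1/2}$ and
$$G=I+WAW,\qquad F=WG^{-1}W,\qquad R=A-AFA=(A^{-1}+H)^{-1}.$$
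The matrix $R$ is the residual matrix of a ridge regression:
$$x^TRx=\min_a\big\{(x-Wa)^TA(x-Wa)+\|a\|^2\big\},\tag{2.2}$$
and the minimizer is $a=G^{-1}WAx$. We will often use $F\preceq H$, $F\preceq A^{-1}$ and $FAF\preceq F$.

Write $p_i=Pe_i$ and $v_i=e_i-p_i$. The part of the sketch outside the factor space is measured by
$$h_i=\eta\,v_i^THv_i,\qquad\bar h_i=\eta^{-1}\sum_k|E_{ik}|\,h_k.$$

**Theorem 2.1.** *Suppose that $\|R\|\le\nu$ for some $\nu\ge\eta$. Then, for all $i,j$,*
$$|R_{ij}-E_{ij}|\le C\nu\,(\rho+\bar h_i+\bar h_j).\tag{2.3}$$
*Moreover, the regression weights $w_i=FAe_i$ satisfy*
$$(e_i-w_i)^TL(e_i-w_i)+\eta\|w_i\|^2\le C\nu\,(\rho+\bar h_i).\tag{2.4}$$

When $h_i\lesssim\rho$ for all $i$, a spectral bound on $R$ thus becomes an entrywise bound on $R-E$ that is smaller by the factor $\mu r/d$. The eigenvalues of $L$ play no role. The proof, and the later construction of $H$, use two further estimates.

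**Lemma 2.2.** *For every sketch,*
$$\|F^{1/2}Av_i\|^2\le C\eta(\rho+\bar h_i),\qquad K:=\mathrm{tr}(AF)\le r+\tfrac32\sum_kh_k.$$

### 2.2 Examples: which models are covered?

Condition (A1) involves only the column space of $B$. It holds with bounded $\mu$ for pervasive factors, and it continues to hold when the columns of $B$ are rescaled or set to zero. It also holds for $r$ industry factors that load evenly on disjoint groups of $d/r$ variables.

Condition (A3) holds for elliptical laws of bounded kurtosis, and for linear transforms of independent variables of bounded kurtosis. No moment above the fourth is needed.

### 2.3 Other results

Entrywise eigenvector theory has been sharpened considerably since 2016, notably by Cape, Tang and Priebe (2019) and Abbe, Fan, Wang and Zhong (2020). Those bounds require an eigengap, as any bound on eigenvectors must.

Fan, Liu and Wang (2018) analyze POET with general pilot estimators under pervasiveness. Wang and Fan (2017), Farnè and Montanari (2020), and Fan and Liao (2022) allow weaker factors, but still impose a lower bound on their strength. PCA with weak factors is studied by Onatski (2012), Bai and Ng (2023), and Fan, Yan and Zheng (2024).

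Chandrasekaran, Parrilo and Willsky (2012) treat the analogous decomposition of a precision matrix. They require $n\gtrsim d$ and a lower bound on the nonzero eigenvalues of the low-rank part; Peng and Shen (2026) give a robust version. The decomposition bounds of Hsu, Kakade and Zhang (2011), Agarwal, Negahban and Wainwright (2012), and Netrapalli et al. (2014) can be applied to a pilot covariance matrix. To our knowledge, none of these works gives the rate (1.2), the lower bound, or the threshold $r\approx\sqrt d$.

We borrow several ideas. Regression on linear combinations of the panel follows Fan and Liao (2022), although we learn the combinations from the data. Their construction is related to randomized range finding (Halko, Martinsson and Tropp, 2011) and the noisy power method (Hardt and Price, 2014). Alternating with thresholding follows Netrapalli et al. (2014). That lower tails need only four moments is a theme of Oliveira (2016). The lower bound uses moment matching as in Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011).

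## 3 Application to robust covariance estimation

### 3.1 The estimator

Choose large constants $C_1,\dots,C_5$ in this order, and then a large constant $C_0$. Set
$$k=\lceil C_1\ell\rceil,\qquad b=\Big\lfloor\frac{n}{C_2\ell^4}\Big\rfloor,\qquad\tau=C_3\,\ell^{7/2}\sqrt{d/n}.$$

A *run* takes as input a symmetric matrix $S_0$ and a number $\eta$. We call the input *valid* if
$$\min(2,\tau)\le\eta\le2,\qquad\|S_0-S\|_\infty\le\eta/2.$$
The input $(0,2)$ is always valid. For a valid input, $A=\Sigma-S_0+\eta I$ has the form (2.1) with $E=S-S_0+\eta I$, and
$$\Sigma\preceq L+I\preceq(2/\eta)A.\tag{3.1}$$

Let $\theta=C_4(\eta+\tau)$. Below, $\widehat\Sigma$ is the average of $y_ty_t^T$ over a batch of $b$ observations, and $\widehat A=\widehat\Sigma-S_0+\eta I$. Different indices and different iterations use disjoint batches.

1. **Sketch.** Start from $H_0=(\widehat\Sigma+2\eta I)/\theta^2$. For $t=0,\dots,k$, put $W_t=H_t^{1/2}$ and
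$$M_t=\frac1k\sum_{j=1}^k(I+W_t\widehat A_jW_t)^{-1},\qquad H_{t+1}=\frac1{k\theta^2}\sum_{j=1}^k\widehat A'_j\,W_tM_tW_t\,\widehat A'_j.$$
If $I+W_t\widehat A_jW_t$ is not positive definite, replace its inverse by zero. Keep $H=H_k$, $W=W_k$ and $M=M_k$.

2. **Regression.** For each $i$, start from $a=0$ and apply the update
$$a\leftarrow a+\tfrac12M\{W\widehat A(e_i-Wa)-a\}$$
$2k$ times. Call the result $a_i$. All coordinates $i$ share the same batches. Repeat with new batches to obtain $a_i'$.

3. **Evaluation.** Compute $\widehat A_0$ from a new batch of size $b_0\ge b$, and output
$$\widetilde T_{ij}=(e_i-Wa_i)^T\widehat A_0(e_j-Wa_j')+a_i^Ta_j'+(S_0-\eta I)_{ij}.$$

A *stage* takes the entrywise median of $k$ independent runs and averages this matrix with its transpose.

The full estimator depends on a target accuracy $\zeta$. Put $\eta_*=\max\{\tau,\ \zeta/(\rho\sqrt\ell)\}$, and start from $(S_0,\eta)=(0,2)$. While $\eta\ge2\eta_*$, do the following:

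- perform a stage with $b_0\asymp n/\ell^2$;
- replace $S_0$ by the output, soft-thresholded at $C_5\rho\ell\eta$;
- halve $\eta$.

The estimator $T$ is the output of one further stage, with $b_0\asymp n/\ell$.

There are $O(\ell)$ stages, and each run uses $O(\ell^2)$ batches, so $n$ observations suffice. The computation takes polynomial time. The rank and coherence enter only through the upper bound $\rho$.

### 3.2 Rates of convergence

Define
$$w_n=\sqrt{\frac\ell n}+\frac{\mu r\,\ell^4}{\sqrt{nd}},\qquad\omega(\zeta)=\max_i\sum_j\min(|S_{ij}|,\zeta).$$

**Theorem 3.1.** *Assume (A1)–(A4) and $n\ge C_0\mu r\ell^8$. Let $\zeta\ge w_n$ satisfy $C_0\rho\ell\,\omega(\zeta)\le\zeta$. Then, with probability at least $1-1/(nd)$,*
$$\|T-S\|_{\max}\le C\zeta.$$
*On the same event, the matrix $\widehat S$ obtained by soft-thresholding $T$ at this level satisfies*
$$\|\widehat S-S\|\le\|\widehat S-S\|_\infty\lesssim\omega(\zeta).$$

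Three cases are worth recording.

- **Exact sparsity.** Here $\omega(\zeta)\le m\zeta$. If $d\ge C_0m\mu r\ell$, we may take $\zeta=w_n$, which gives (1.2) and $\|\widehat S-S\|\lesssim mw_n$.
- **Weak sparsity.** If $\max_i\sum_j|S_{ij}|^q\le m_q$ with $0<q<1$, then $\omega(\zeta)\le m_q\zeta^{1-q}$. We may take $\zeta=w_n+(C_0m_q\rho\ell)^{1/q}$.
- **No sparsity.** Since $\omega\le1$, the choice $\zeta=w_n+C_0\rho\ell$ is always allowed.

If $S\succeq c_0I$ and $\|\widehat S-S\|\le c_0/2$, then also $\|\widehat S^{-1}-S^{-1}\|\lesssim\omega(\zeta)/c_0^2$.

Below the threshold $r\approx\sqrt d$, the factors do not even affect the limiting distribution.

**Theorem 3.2.** *Consider a sequence of models satisfying (A1)–(A4) with fixed $\kappa$. Suppose that (A3) also holds for the vector $(f_t,u_t)$ with its own covariance matrix, and that $S$ has at most $m$ nonzero entries per row. If*
$$\mu r\ell^4=o(\sqrt d),\qquad\mu r\ell^8=o(n),\qquad m\mu r\ell=o(d),$$
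*then there is a polynomial-time estimator $T^\circ$ such that, for any deterministic sequence of entries $(i,j)$,*
$$T^\circ_{ij}=\frac1n\sum_{t=1}^nu_{it}u_{jt}+o_P(n^{-1/2}).$$

### 3.3 Optimality

**Theorem 3.3.** *There is an absolute constant $c>0$ with the following property. Let $1\le r\le c\min(n,d)$ and $\log d\le n$. For every estimator $T$, there is a model satisfying (A1)–(A4), with $\mu=4$, $\kappa=3$ and diagonal $S$, in which*
$$\|T-S\|_{\max}\ge c\Big(\sqrt{\frac{\log d}n}+\frac r{\sqrt{nd}\,\log^2(2r)}\Big)$$
*with probability at least $1/4$.*

This bound places no restriction on computation. It rules out root-$n$ estimation once $r\gg\sqrt d\log^2d$.

Our results have the following limitations. Condition (A2), which Fan, Liao and Mincheva (2013) also use, is stronger than the spectral bound in Fan, Wang and Zhong (2016). Condition (A3) concerns all directions, whereas the latter paper bounds fourth moments coordinatewise. We do not treat serial dependence or the estimation of $\Sigma^{-1}$. We do not claim optimal dependence on $\mu$ or on the logarithms, and the estimator has not been tuned for practical use.

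## 4 Proof organization of main theorems

Fix a valid input, and assume $n\ge C_0\mu r\ell^8$. By the choice of $C_3$ and $C_0$, for a constant $\varepsilon>0$ as small as we wish,
$$\frac{d}{b\tau^2}\le\frac\varepsilon{\ell^3},\qquad\frac{\rho d}{b}\le\frac{\varepsilon}{\ell^4},\qquad\frac{\rho d}{b\eta^2}\le\frac\varepsilon{\ell^3}.\tag{4.1}$$
The last inequality follows from the first if $\eta\ge\tau$, and from the second if $\eta=2$. Recall also that $1\le r\le\rho d$.

The first lemma shows that Step 1 produces a sketch to which Theorem 2.1 applies.

**Lemma 4.1.** *There is an event $\Omega$, determined by the batches of Step 1, with $\mathbb P(\Omega^c)\le1/(100\ell)$, on which*
$$\|R\|\le\nu:=\theta\sqrt{2+4k},\qquad\tfrac12G^{-1}\preceq M\preceq2G^{-1},\qquad K\le K_*:=cb\eta^2/\ell.$$
*Here $c$ is a small constant. In addition, $\max_j\mathbb E[h_j1_\Omega]\le2\rho$.*

The proof rests on the invariant $A\preceq\gamma\theta^2(A^{-1}+H_t)$, where $\gamma$ grows by only 4 at each iteration. This is what replaces an eigengap. Meanwhile, the part of $H_t$ outside the factor space contracts geometrically.

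The second lemma controls the regression error. Put
$$a_i^*=G^{-1}WAe_i,\qquad\xi_i=G^{1/2}(a_i-a_i^*),\qquad s_i=1+(e_i-w_i)^T\Sigma(e_i-w_i),$$
and let $x_i=e_i-Wa_i$. Define $\xi_i'$ and $x_i'$ from $a_i'$ in the same way.

**Lemma 4.2.** *Conditionally on Step 1, on the event $\Omega$,*
$$\|\mathbb E\,\xi_i\xi_i^T\|\lesssim\frac{s_i}{\eta b},\qquad\mathbb E\|\xi_i\|^2\lesssim\frac{(K+1)s_i}{\eta b},\qquad\mathbb E\,x_i^T\Sigma x_i\lesssim s_i.$$

Together, the lemmas bound the error of one run.

**Proposition 4.3.** *For each $(i,j)$, with probability at least $0.8$,*
$$|\widetilde T_{ij}-S_{ij}|\lesssim b_0^{-1/2}+\sqrt{\ell/n}+\rho\sqrt\ell\,(\eta+\tau).$$

*Proof.* Expanding the bilinear form in Step 3 around $(a_i^*,a_j^*)$ gives the identity
$$\widetilde T_{ij}-S_{ij}=(R_{ij}-E_{ij})+\xi_i^T\xi_j'+x_i^T(\widehat A_0-A)x_j'.\tag{4.2}$$
Lemmas 2.2 and 4.1 give $\mathbb E[\bar h_i1_\Omega]\le3\rho$ and $\mathbb E[K1_\Omega]\le4\rho d$. Hence, with probability at least $0.9$, the event $\Omega$ holds and $\bar h_i+\bar h_j+K/d\le200\rho$. Condition on such an outcome of Step 1.

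By (2.3), the first term in (4.2) is $O(\rho\nu)$. By (2.4) and $\Sigma\preceq L+I$, we have $s_i,s_j\lesssim1+\rho\nu/\eta$.

The vectors $\xi_i$ and $\xi_j'$ are independent, so
$$\mathbb E(\xi_i^T\xi_j')^2\le\|\mathbb E\,\xi_i\xi_i^T\|\cdot\mathbb E\|\xi_j'\|^2\lesssim\frac{s_is_j\,\rho d}{\eta^2b^2}.\tag{4.3}$$
By (A3) and Lemma 4.2, the last term in (4.2) has second moment $O(s_is_j/b_0)$. The two random terms therefore have expected absolute value at most a constant times
$$\Big(1+\frac{\rho\nu}\eta\Big)\Big(b_0^{-1/2}+\frac{\sqrt{\rho d}}{\eta b}\Big).$$
By (4.1), the second factor is $O(\eta)$, and $\sqrt{\rho d}/(\eta b)\lesssim\sqrt{\ell/n}$. Since $\nu\lesssim\sqrt\ell(\eta+\tau)$, Markov's inequality finishes the proof. ∎

*Proof of Theorem 3.1.* Given a valid input, Hoeffding's inequality shows that a stage satisfies the bound of Proposition 4.3 for all entries, except with probability $(nd)^{-3}$. We show by induction that all inputs are valid.

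In a preliminary stage, $\eta\ge2\eta_*$. Thus $\tau\le\eta$, and
$$b_0^{-1/2}\lesssim\sqrt\ell\,\zeta\le\rho\ell\eta.$$
The stage error is therefore at most $\zeta':=C_5\rho\ell\eta$, and $\zeta'\ge\zeta$.

After soft-thresholding, the error in entry $(i,j)$ is at most $\min(|S_{ij}|,2\zeta')$. Since $\omega(x)/x$ is nonincreasing, the new matrix $S_0$ satisfies
$$\|S_0-S\|_\infty\le\omega(2\zeta')\le\frac{2\zeta'}{\zeta}\,\omega(\zeta)\le\frac{2C_5}{C_0}\eta\le\frac\eta4.$$
The halved value of $\eta$ is at least $\tau$, so the next input is valid.

In the final stage, $\eta<2\eta_*$ and $\rho\sqrt\ell\,\eta_*\lesssim\zeta$. Its error is therefore $O(\zeta)$. The same thresholding estimate gives the bound for $\widehat S$. A union bound over the $O(\ell)$ stages completes the proof. ∎

## Appendix A: Proofs for Section 2

We use $Av_i=Ev_i$, $\|p_i\|^2\le\rho$, $|P_{ij}|\le\rho$ and $\|E\|\le3\eta/2$.

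*Proof of Lemma 2.2.* Since $F\preceq A^{-1}\preceq(2/\eta)I$ and $F\preceq H$,
$$F_{kk}\le2p_k^TFp_k+2v_k^TFv_k\le(4\rho+2h_k)/\eta.$$
By the triangle and Cauchy–Schwarz inequalities,
$$\|F^{1/2}Ee_i\|^2\le\|E\|_\infty\sum_k|E_{ik}|F_{kk}\lesssim\eta(\rho+\bar h_i).$$
Also $\|F^{1/2}Ep_i\|^2\lesssim\eta\rho$. This proves the first claim.

Next, $K=\sum_j\sigma_j^2/(1+\sigma_j^2)$, where the $\sigma_j$ are the singular values of $A^{1/2}W$. The matrix $A^{1/2}PW$ has rank at most $r$. Hence
$$\sum_{j>r}\sigma_j^2\le\|A^{1/2}(I-P)W\|_F^2=\|E^{1/2}(I-P)W\|_F^2\le\tfrac32\sum_kh_k.\qquad∎$$

*Proof of Theorem 2.1.* Expand $R_{ij}=(p_i+v_i)^TR(p_j+v_j)$ into four terms. First, $|p_i^TRp_j|\le\rho\nu$.

Every entry of $PE$, $EP$ and $PEP$ is $O(\rho\eta)$. Thus
$$v_i^TEv_j=E_{ij}+O(\rho\eta),\qquad p_i^TEv_j=O(\rho\eta).$$
Since $v_i^TRv_j=v_i^TEv_j-(Av_i)^TF(Av_j)$, Lemma 2.2 gives
$$|v_i^TRv_j-E_{ij}|\lesssim\eta(\rho+\bar h_i+\bar h_j).$$

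For the cross terms, let $a=G^{-1}WAp_i$ and $z=Wa=FAp_i$. By (2.2),
$$(p_i-z)^TA(p_i-z)+\|a\|^2\le\rho\nu.\tag{A.1}$$
It follows that $\|z\|\lesssim\sqrt{\rho\nu/\eta}$, and that
$$|z_k|\le|p_k^Tz|+|v_k^TWa|\lesssim\sqrt{\rho\nu/\eta}\,\big(\sqrt\rho+\sqrt{h_k}\big).$$
Now $p_i^TRv_j=p_i^TEv_j-z^TEv_j$, and
$$|z^TEv_j|\le\sum_k|E_{jk}||z_k|+\|z\|\|E\|\sqrt\rho\lesssim\sqrt{\rho\nu\eta}\,\big(\sqrt\rho+\sqrt{\bar h_j}\big)\lesssim\nu(\rho+\bar h_j).$$
The other cross term is symmetric, so (2.3) follows.

Finally, $w_i=z+z'$ with $z'=FAv_i$. By $FAF\preceq F$ and Lemma 2.2, we have $z'^TAz'\lesssim\eta(\rho+\bar h_i)$. Combining this with (A.1), the bound on $\|z\|$, and $L^{1/2}e_i=L^{1/2}p_i$ gives (2.4). ∎

## Appendix B: Proofs for Section 4

### B.1 Preliminary estimates

By (A3) and Cauchy–Schwarz, for any fixed matrix $Z$ and vector $x$,
$$\mathbb E\|Z^T(\widehat\Sigma-\Sigma)x\|^2\le\frac\kappa b\,\mathrm{tr}(Z^T\Sigma Z)\;x^T\Sigma x.\tag{B.1}$$

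**Lemma B.1.** *Let $X_1,\dots,X_N$ be i.i.d. positive semidefinite $d\times d$ matrices. With probability at least $1-de^{-x}$,*
$$\frac1N\sum_jX_j\succeq\mathbb EX_1-\Big(\frac{2x\|\mathbb EX_1^2\|}N\Big)^{1/2}I.$$

*Proof.* For independent symmetric matrices $Y_j$ and $s>0$, Theorem 3.6 of Tropp (2012) states that
$$\mathbb P\Big\{\lambda_{\max}\Big(\sum_jY_j\Big)\ge t\Big\}\le e^{-st}\,\mathrm{tr}\exp\Big(\sum_j\log\mathbb Ee^{sY_j}\Big).$$
Apply this to $-X_1,\dots,-X_N$ and the deterministic summand $N\mathbb EX_1$. Use
$$\log\mathbb Ee^{-sX_1}\preceq-s\mathbb EX_1+s^2\mathbb EX_1^2/2,$$
and optimize over $s$. ∎

Taking $X_t=Z^Ty_ty_t^TZ$ for a $d\times d$ matrix $Z$ gives, with probability at least $1-(nd)^{-5}$,
$$Z^T(\widehat\Sigma-\Sigma)Z\succeq-C\Big(\frac{\ell\,\|Z^T\Sigma Z\|\,\mathrm{tr}(Z^T\Sigma Z)}b\Big)^{1/2}I.\tag{B.2}$$

Finally, suppose that $\Psi\succeq A/\gamma$ and $\Psi\succeq\theta^2A^{-1}$. Then
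$$\|\Psi^{-1/2}\Sigma\Psi^{-1/2}\|\le\frac{2\gamma}\eta,\qquad\mathrm{tr}(\Psi^{-1}\Sigma)\lesssim\frac{\gamma r}\eta+\frac{d\eta}{\theta^2}.\tag{B.3}$$
The first bound follows from (3.1). For the second, use $\Sigma\preceq L+I$ and $\mathrm{tr}(\Psi^{-1}L)\le\gamma r$. All eigenvalues of $\Psi^{-1}$ are at most $2\gamma/\eta$. All but $r$ of them are at most $3\eta/(2\theta^2)$, because $\Psi^{-1}\preceq A/\theta^2$.

### B.2 Proof of Lemma 4.1

Write $G_t,F_t,R_t,K_t$ for the quantities of Section 2 associated with $H_t$. We will maintain
$$A\preceq\gamma_t\theta^2(A^{-1}+H_t),\qquad\gamma_t=2+4t.\tag{B.4}$$
In the first three steps, "with high probability" means with conditional probability at least $1-(nd)^{-4}$.

**Initialization.** Let $\Psi=A+\theta^2A^{-1}$. Apply (B.2) with $Z=\Psi^{-1/2}$. By (B.3) and (4.1), with high probability $\widehat\Sigma-\Sigma\succeq-\Psi/2$. Since $\Sigma+2\eta I\succeq A$,
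$$\theta^2(A^{-1}+H_0)\succeq\Psi/2\succeq A/2.$$
This is (B.4) for $t=0$.

**Normalization.** Condition on $H_t$, and suppose that $K_t\le K_*$. Put $Z=W_tG_t^{-1/2}$ and $N_j=Z^T(\widehat A_j-A)Z$. By (3.1),
$$\|Z^T\Sigma Z\|\le2/\eta,\qquad\mathrm{tr}(Z^T\Sigma Z)\le2K_t/\eta.$$
If the constant in $K_*$ is small, then (B.1) gives $\|\mathbb EN_j^2\|\le1/100$. Likewise, (B.2) shows that the event $\mathcal E_j=\{N_j\succeq-I/2\}$ has probability at least $1-(nd)^{-5}$.

Let $X_j=(I+N_j)^{-1}$ on $\mathcal E_j$, and $X_j=0$ otherwise. Then $0\preceq X_j\preceq2I$, and
$$\mathbb EX_j\succeq\mathbb E[(I-N_j)1_{\mathcal E_j}]\succeq0.8I.$$
On $\bigcap_j\mathcal E_j$, the average of the $X_j$ equals $G_t^{1/2}M_tG_t^{1/2}$. By Lemma B.1, with high probability,
$$\tfrac12G_t^{-1}\preceq M_t\preceq2G_t^{-1}.\tag{B.5}$$
Consequently, $\widehat F=W_tM_tW_t$ lies between $F_t/2$ and $2F_t$.

**Propagation of the invariant.** Suppose that (B.4), (B.5) and $K_t\le K_*$ hold, and condition on $H_t$ and $M_t$. Put
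$$\Psi=A\widehat FA+\theta^2A^{-1}.$$
Inverting (B.4) gives $R_t\preceq\gamma_t\theta^2A^{-1}$. Therefore
$$A=AF_tA+R_t\preceq2\Psi+\gamma_t\theta^2A^{-1}\preceq(2+\gamma_t)\Psi.\tag{B.6}$$
We claim that, with high probability,
$$\theta^2(A^{-1}+H_{t+1})\succeq\Psi/2.\tag{B.7}$$
Given this claim, the middle expression in (B.6) is at most $(4+\gamma_t)\theta^2(A^{-1}+H_{t+1})$. This is (B.4) for $t+1$.

To prove (B.7), define
$$O=\begin{pmatrix}\widehat F^{1/2}A\\ \theta A^{-1/2}\end{pmatrix}\Psi^{-1/2},\qquad N_j=\begin{pmatrix}\widehat F^{1/2}(\widehat A_j'-A)\\0\end{pmatrix}\Psi^{-1/2},\qquad D_j=N_j^TO.$$
Since $O^TO=I$,
$$\Psi^{-1/2}\big(\widehat A_j'\widehat F\widehat A_j'+\theta^2A^{-1}\big)\Psi^{-1/2}=(O+N_j)^T(O+N_j)\succeq(I+D_j)(I+D_j)^T.$$
By (B.1), (B.3), (B.6) and $\gamma_t\lesssim\ell$,
$$\|\mathbb EN_j^TN_j\|\lesssim\frac{\ell K_t}{b\eta^2},\qquad\|\mathbb EN_jN_j^T\|\lesssim\frac{\ell r}{b\eta^2}+\frac d{b\theta^2}.$$
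Our choice of constants makes both norms at most $10^{-4}$. The same bound then holds for $\mathbb ED_jD_j^T$ and $\mathbb ED_j^TD_j$.

Let $\Pi_j$ be the spectral projection of $D_j^TD_j$ onto $[0,1]$, and put
$$X_j=(I+D_j)\Pi_j(I+D_j)^T.$$
Then $0\preceq X_j\preceq4I$. Because $I-\Pi_j\preceq D_j^TD_j$, every unit vector $z$ satisfies
$$z^TX_jz=\|\Pi_j(z+D_j^Tz)\|^2\ge1-\|D_jz\|^2-2\|D_j^Tz\|.$$
Thus $\mathbb EX_j\succeq0.9I$. By Lemma B.1, the average of the $X_j$ is at least $I/2$ with high probability. Since $X_j\preceq(I+D_j)(I+D_j)^T$, this proves (B.7).

**Contraction outside the factor space.** Let $\Omega_t$ be the event that (B.4) holds through time $t$, and that (B.5) and $K_s\le K_*$ hold at all times $s<t$. Put
$$q_t=\max_j\mathbb E[h_j(H_t)1_{\Omega_t}].$$
We have $v_j^T\Sigma v_j=v_j^TSv_j\le1$, so $q_0\le5\eta/\theta^2$.

Condition on $H_t$ and $M_t$, and suppose that (B.5) holds. By (B.1) and Lemma 2.2,
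$$\begin{aligned}\mathbb E\,h_j(H_{t+1})&=\frac\eta{\theta^2}\Big(\|\widehat F^{1/2}Av_j\|^2+\mathbb E\|\widehat F^{1/2}(\widehat A-A)v_j\|^2\Big)\\&\lesssim\frac{\eta^2(\rho+\bar h_j(H_t))+K_t/b}{\theta^2}.\end{aligned}$$
Lemma 2.2 also gives $\mathbb E[K_t1_{\Omega_t}]\lesssim d(\rho+q_t)$. Hence, for large $C_4$,
$$q_{t+1}\le C\,\frac{\eta^2+d/b}{\theta^2}(\rho+q_t)\le\frac{\rho+q_t}2.$$
It follows that $q_t\le\rho+2^{-t}q_0$. Since $\eta\ge n^{-1/2}$ and $\rho\ge1/d$, we obtain $q_k\le2\rho$.

**Conclusion.** It remains to check that $K_t\le K_*$. If $\eta\ge\tau$, this always holds, by $K_t\le d$ and (4.1). If $\eta=2$, then
$$\sum_{t\le k}\mathbb E[K_t1_{\Omega_t}]\lesssim\ell\rho d+d/\theta^2\lesssim\varepsilon b/\ell^3.$$
By Markov's inequality, the probability that $\Omega_t$ holds and $K_t>K_*$ for some $t$ is at most $1/(200\ell)$.

Let $\Omega$ be the intersection of $\Omega_k$, the event $K_k\le K_*$, and (B.5) at time $k$. Adding the failure probabilities gives $\mathbb P(\Omega^c)\le1/(100\ell)$.

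On $\Omega$, the matrix $R^{-1}=A^{-1}+H$ dominates both $A^{-1}$ and $A/(\gamma_k\theta^2)$. Therefore
$$R^{-1}\succeq\tfrac12\Big(A^{-1}+\frac A{\gamma_k\theta^2}\Big)\succeq\frac{I}{\theta\sqrt{\gamma_k}}.\qquad∎$$

### B.3 Proof of Lemma 4.2

Fix $i$. Let $\xi^t$ and $x^t$ be the values of $\xi_i$ and $x_i$ after $t$ updates. The matrix $Q=G^{1/2}MG^{1/2}/2$ has spectrum in $[1/4,1]$, and
$$\xi^{t+1}=(I-Q)\xi^t+Qg^t,\qquad g^t=G^{-1/2}W(\widehat A-A)x^t.$$
The vector $g^t$ has conditional mean zero. By (3.1) and (B.1),
$$\begin{gathered}\beta_t:=\mathbb E\,(x^t)^T\Sigma x^t\le2s_i+\frac4\eta\,\mathbb E\|\xi^t\|^2,\\ \mathbb E\|g^t\|^2\le\frac{2\kappa K\beta_t}{\eta b},\qquad\|\mathbb E\,g^t(g^t)^T\|\le\frac{2\kappa\beta_t}{\eta b}.\end{gathered}$$
Since $K\le K_*$,
$$\mathbb E\|\xi^{t+1}\|^2\le\frac34\,\mathbb E\|\xi^t\|^2+\frac{4\kappa Ks_i}{\eta b}.$$
Initially, $\|\xi^0\|^2=(AFA)_{ii}\le d^2+3$ by (A4). For all $t\ge k$, it follows that
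$$\mathbb E\|\xi^t\|^2\lesssim\frac{(K+1)s_i}{\eta b},\qquad\beta_t\lesssim s_i.$$
For these $t$, the matrix $\Gamma_t=\mathbb E\,\xi^t(\xi^t)^T$ satisfies
$$\|\Gamma_{t+1}\|\le\frac9{16}\|\Gamma_t\|+\frac{Cs_i}{\eta b}.$$
Since $(9/16)^k(K+1)\le1$, another $k$ updates give $\|\Gamma_{2k}\|\lesssim s_i/(\eta b)$. ∎

## Appendix C: Remaining proofs for Section 3

### C.1 Proof of Theorem 3.2

Choose $n'=o(n)$, and let $\lambda=n/n'\le\sqrt n$ grow so slowly that
$$\lambda^2\Big(\rho\ell^4\sqrt d+\frac{\rho d\ell^8}n+m\rho\ell\Big)\to0.$$
Define $b$ and $\tau$ using $n'$ in place of $n$. This changes $\ell$ by at most a factor of two.

Apply Theorem 3.1 to the first $n'$ observations. It gives $\|\widehat S-S\|_\infty\le Cmw_{n'}$ with probability tending to one. Set
$$\eta=\min\{2,\max(\tau,2Cmw_{n'})\}.$$
Take $S_0=\widehat S$ if $\eta<2$, and $S_0=0$ otherwise. Perform one run, using the next $n'$ observations for Steps 1 and 2 and all remaining observations for Step 3. Call the output $T^\circ$.

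We examine the three terms of (4.2). Lemmas 2.2 and 4.1 show that $\bar h_i$, $\bar h_j$ and $K/d$ are $O_P(\rho)$. The first term is therefore
$$O_P\big(\rho\sqrt\ell\,(\tau+mw_{n'})\big)=o_P(n^{-1/2}).$$
Also $\rho\nu/\eta\lesssim\rho\sqrt\ell(1+\tau)\to0$, so $s_i$ and $s_j$ are $O_P(1)$.

By (4.3), the second term is $O_P(\sqrt{\rho d}/(\eta b))$. After multiplication by $\sqrt n$, this rate is $O(\sqrt{\lambda^2\rho d\ell^8/n})$ if $\eta=2$, and $O(\sqrt{\lambda\rho\ell})$ if $\eta\ge\tau$. Both tend to zero.

For the third term, consider an observation $y_t$ in the evaluation batch. Given Steps 1 and 2, the variable $x_i^Ty_t-u_{it}$ has variance
$$x_i^TLx_i+(Wa_i)^TS(Wa_i)\lesssim\frac{\nu(\rho+\bar h_i)+\|\xi_i\|^2}{\eta}=o_P(1).$$
Here we used (2.4), Lemma 4.2 and $K\le K_*$. The same holds for $x_j'^Ty_t-u_{jt}$. By the joint moment assumption, the conditional $L^4$ norms of both differences are $o_P(1)$.

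The third term is thus the average of $u_{it}u_{jt}-S_{ij}$ over the evaluation batch, plus $o_P(n^{-1/2})$. That batch contains $n-o(n)$ observations, and the theorem follows. ∎

### C.2 Proof of Theorem 3.3

The first term is standard. Take $B=0$ and Gaussian observations with
$$S=I/2+\delta e_je_j^T,\qquad j\le d,\qquad\delta=c\sqrt{\log d/n}.$$
These matrices are $\delta$ apart in the max-norm, and the pairwise Kullback–Leibler divergences are $O(n\delta^2)$. Fano's inequality gives the claim. The first term dominates when $r$ is bounded, so assume from now on that $r$ exceeds a large constant.

**One factor.** For $0\le x<1$, let $Q_x$ be the law of the $d\times n$ matrix
$$\sqrt x\,vf^T+\sqrt{1-x}\,Z,$$
where $v$ and $f$ have independent uniform sign entries, and $Z$ is standard Gaussian. Let $\mathsf h_a$ denote the orthonormal Hermite polynomials. The density of $N(\pm\sqrt x,1-x)$ relative to $N(0,1)$ is
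$$\sum_ax^{a/2}\,\mathsf h_a(\pm1)\,\mathsf h_a(\cdot).$$
Multiply over the entries and average over $(v,f)$. Terms of odd total degree vanish by symmetry. Hence
$$\frac{dQ_x}{dQ_0}=\sum_{j\ge0}x^j\phi_j,$$
where $\phi_j$ does not depend on $x$ and is a combination of Hermite products of total degree $2j$. The $\phi_j$ are orthogonal in $L^2(Q_0)$. Moreover, $\phi_1=0$, because $\mathsf h_2(\pm1)=0$ and the signs $v_if_t$ at distinct entries are uncorrelated.

For $|z|<1$, Mehler's formula gives
$$\sum_az^a\mathsf h_a(1)^2=(1-z^2)^{-1/2}\exp\Big(\frac{z-z^2}{1-z^2}\Big)\le\exp\Big(\frac z{1-z^2}\Big).$$
Set $x_0=1/(2\sqrt{nd})$ and $\beta=x_0/(1-x_0^2)$. With independent uniform signs $\epsilon_i$ and $\epsilon_t'$,
$$\sum_jx_0^{2j}\|\phi_j\|^2\le\mathbb E\exp\Big(\beta\sum_{i,t}\epsilon_i\epsilon_t'\Big)\le(1-\beta^2nd)^{-1/2}\le2.\tag{C.1}$$

**Matching moments.** Let $D=\lceil\log_2(10r)\rceil$. A polynomial $p$ of degree at most $D$ satisfies Markov's inequality
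$$|p'(0)|\le2D^2\max_{[0,1]}|p|.$$
So the uniform distance on $[0,1]$ from the function $x$ to the span of $1,x^2,\dots,x^D$ is at least $1/(2D^2)$.

By duality and rescaling, there are probability measures $\pi_0,\pi_1$ on $[0,x_0/4]$ whose moments of orders $2,\dots,D$ agree and whose means differ by
$$\Delta\ge\frac{x_0}{4D^2}.$$
Since $\phi_1=0$, the bound (C.1) implies that, for every $a\in[1,2]$,
$$\mathrm{TV}\Big(\int Q_{ax}\,d\pi_0(x),\ \int Q_{ax}\,d\pi_1(x)\Big)\le2^{-D}.\tag{C.2}$$

**Many factors.** Under hypothesis $h\in\{0,1\}$, draw $x_1,\dots,x_r$ independently from $\pi_h$. Observe
$$Y=\sum_{\alpha=1}^r\sqrt{x_\alpha}\,v_\alpha f_\alpha^T+\Big(1-\sum_\alpha x_\alpha\Big)^{1/2}Z,$$
with independent uniform sign vectors $v_\alpha,f_\alpha$. Our restriction on $r$ ensures that $\sum_\alpha x_\alpha\le1/2$.

Change the law of one $x_\alpha$ at a time from $\pi_0$ to $\pi_1$. At each step, condition on the other factors and subtract them from $Y$. After rescaling, the remaining matrix has law $Q_{ax_\alpha}$, with
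$$a=\Big(1-\sum_{\alpha'\ne\alpha}x_{\alpha'}\Big)^{-1}\in[1,2].$$
By (C.2), the two laws of $Y$ are within total variation distance $r2^{-D}\le0.1$.

Given the pairs $(x_\alpha,v_\alpha)$, the columns of $Y$ are i.i.d. They follow a factor model with
$$S=\Big(1-\sum_\alpha x_\alpha\Big)I,$$
and this model satisfies (A2)–(A4) with $\kappa=3$. For $r\le cd$, the sign matrix $(v_1,\dots,v_r)$ has smallest singular value at least $\sqrt d/2$ with probability at least $0.99$ (Vershynin, 2012, Theorem 5.39). On this event, (A1) holds with $\mu=4$.

The means of $S_{11}$ under the two hypotheses differ by $r\Delta$. By Chebyshev's inequality, $S_{11}$ lies within $r\Delta/4$ of its mean except with probability $16D^4/r\le0.01$.

Suppose that some estimator had error less than $r\Delta/4$, with probability at least $3/4$, in every model of the class. Comparing $T_{11}$ with the midpoint of the two means would give a test whose two error probabilities sum to at most $0.54$. The total variation bound forces this sum to be at least $0.9$, a contradiction. Finally,
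$$\frac{r\Delta}4\ge\frac{c\,r}{\sqrt{nd}\,\log^2(2r)}.\qquad∎$$
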